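# Symmetry of a random simply connected 6–manifold: the threshold $b_2=8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the closed simply connected spin $6$–manifolds with $H^3=0$ and $b_2=m$, counted by the size of their cubic forms. We prove that almost all of them have an orientation-preserving periodic homeomorphism when $m\le7$, and that fewer than a quarter do when $m\ge8$. We also show that the general such manifold has periodic homeomorphisms of infinitely many prime orders exactly when $m\le5$ or $m=7$.

## 1. Introduction and notation

Raymond and Schultz asked in what sense a manifold chosen at random has little symmetry (see [B–H], p. 260). For simply connected manifolds, Puppe made the question precise in the class $\mathcal M$ of closed, oriented, smooth, simply connected spin $6$–manifolds $M$ with $H^3(M;\mathbb Z)=0$. The cup product forms of those with $b_2=m$ fill a lattice $\mathcal R(m)$, and one measures densities in this lattice. We call $M$ *symmetric* if it has an orientation-preserving homeomorphism of finite order greater than $1$. For orientation-reversing involutions, which we do not consider, see [Ol].

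Using a cubic form of Iarrobino, Puppe found non-symmetric manifolds with $m=6$ (see [Pu1]). His density results are stated in Theorem 3 of [Pu3]. For each fixed prime $p$, the upper density of the forms allowing an orientation-preserving $\mathbb Z/p$–action tends to $0$ as $m\to\infty$. For $m\ge6$, density zero is asserted both for cohomologically non-trivial orientation-preserving actions and for actions of infinitely many prime orders.

These statements do not decide, for any given $m$, whether the non-symmetric manifolds have positive density. We answer this question for every $m\ge1$.

**Main Theorem.**

1. *If $m\le7$, there is a subset of density $1$ in $\mathcal R(m)$ such that every $M\in\mathcal M$ with form in this subset is symmetric.*
2. *If $m\ge8$, the forms of the symmetric manifolds have upper density less than $1/4$ in $\mathcal R(m)$. This upper density tends to $0$ as $m\to\infty$.*

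In particular, Puppe's examples with $m=6$ lie in an exceptional set of density zero.

The threshold comes from the smoothability of Gorenstein algebras with Hilbert function $(1,m,m,1)$. The forms giving smoothable algebras have codimension at most $1$ for $m\le7$ and at least $12$ for $m\ge8$. In the first case a random integral form falls into this locus modulo some large prime. In the second case it rarely does.

In Section 2 we describe this locus and recall Puppe's obstruction to the existence of actions. In Section 3 we count the forms that survive the obstruction, at all primes simultaneously. In Section 4 we prove a converse, which turns a suitable smoothing over $\mathbb F_p$ into a $\mathbb Z/p$–action, and we complete the proof of the Main Theorem. In Section 5 we treat actions of infinitely many prime orders. It turns out that $m=7$ must be excluded from Theorem 3(b) of [Pu3].

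### Notation

We put $n:=2m+2$, $\alpha:=\binom{m+2}3$ and $G:=\mathbb Z/p$. Actions are continuous and effective. Cohomology has integer coefficients unless otherwise indicated.

For a ring $R$, let $S_m(R)\cong R^\alpha$ be the module of symmetric trilinear forms on $R^m$, with coordinates $\mu_{abc}:=\mu(e_a,e_b,e_c)$. A form over a field is *non-degenerate* if $\mu(x,\cdot,\cdot)\neq0$ for all $x\ne0$.

Given $M\in\mathcal M$ and a basis of $H^2(M)$, let $\mu$ be the cup product form and let $P(x):=\langle p_1(M)x,[M]\rangle$. By [Wa1], the pair $(\mu,P)$ determines $M$ up to diffeomorphism, and the pairs that occur are exactly those satisfying
$$\mu(x,x,y)\equiv\mu(x,y,y)\pmod 2,\qquad P(x)\equiv4\mu(x,x,x)\pmod{24}.\tag{1.1}$$
Thus $\mathcal R(m)\subseteq S_m(\mathbb Z)$ is defined by the first congruence. The *density* of $\mathcal A\subseteq\mathcal R(m)$ is
$$\lim_{N\to\infty}\frac{|\mathcal A\cap[-N,N]^\alpha|}{|\mathcal R(m)\cap[-N,N]^\alpha|},$$
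and its *upper density* is the corresponding upper limit.

A finite $\mathbb C$–algebra is *smoothable* if it is a flat limit of reduced algebras. This is a closed condition in flat families.

## 2. Reduction to finite Gorenstein algebras

**Definition 2.1.** A *triple* $(A,\varphi,x)$ over a field $k$ consists of:

- a commutative $k$–algebra $A$ of dimension $n$;
- a linear map $\varphi\colon A\to k$ such that the pairing $\varphi(yz)$ is non-degenerate;
- elements $x_1,\dots,x_m$ which, together with $x_0:=1$, form a basis of a subspace $L$ with $L=L^\perp$.

The *form* of the triple is $\mu_{abc}:=\varphi(x_ax_bx_c)$, for $1\le a,b,c\le m$. The triple is *split* if $A\cong k^n$. It is *short* if each local factor of $A$ has residue field $k$ and maximal ideal $\mathfrak M$ with $\mathfrak M^3=0$. A form is split (resp. short) if it is the form of a split (resp. short) triple.

Subspaces with $L=L^\perp$ will be called *Lagrangian*. Since $\varphi(L\cdot L)=0$, adding scalars to the $x_a$ does not change the form.

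Every $\mu\in S_m(k)$ defines a graded Poincaré duality algebra
$$A_\mu:=k\oplus k^m\oplus(k^m)^*\oplus k,$$
in which the product of $y,z\in k^m$ is $\mu(y,z,\cdot)$. It carries an obvious triple with form $\mu$. If $\mu$ is non-degenerate, then $A_\mu$ is generated in degree $1$. It is then the Gorenstein algebra with Hilbert function $(1,m,m,1)$ apolar to $\mu$.

**Lemma 2.2.** *Let $(A,\varphi,x)$ have form $\mu$. Then $A_\mu$ is a flat specialization of $A$. If $\mu$ is non-degenerate, the $x_a$ generate $A$.*

*Proof.* The filtration $k\subset L\subset\ker\varphi\subset A$ is multiplicative, and $\ker\varphi/L$ is dual to $L/k$. Hence the associated graded algebra is $A_\mu$. Both assertions follow, the first by taking the Rees algebra. $\square$

Consider a local factor of a short triple, different from $k$. Its socle is spanned by a unique $\sigma$ with $\varphi(\sigma)=1$, and contains $\mathfrak M^2$. With $U:=\mathfrak M\cap\ker\varphi$, the factor is
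$$k\oplus U\oplus k\sigma,\qquad uu'=b(u,u')\sigma,\qquad\varphi(1)=c.\tag{2.3}$$
Here $b$ is a non-degenerate symmetric bilinear form on $U$, and $U$ may be zero. Any $(U,b)$ and any $c\in k$ define such a factor. Its automorphisms preserving $\varphi$ are the isometries of $(U,b)$.

The triples on $k^n$ are the $k$–points of a scheme $\mathcal T$ of finite type over $\mathbb Z$. Its coordinates are the coefficients $c_i\ne0$ of $\varphi$ and the vectors $x_1,\dots,x_m$. Let $V_m\subseteq S_m(\mathbb C)$ be the Zariski closure of the set of split forms. It is defined over $\mathbb Q$.

**Proposition 2.4.**

1. *Every short complex form lies in $V_m$.*
2. *A non-degenerate complex form $\mu$ lies in $V_m$ if and only if $A_\mu$ is smoothable.*
3. *The codimension of $V_m$ is at least $\kappa:=m(m+1)(m-7)/6$.*

*Proof.* Fix $A$ and $\varphi$ with $\varphi(1)=0$, and consider the equations
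$$\varphi(x_ax_b)=0,\qquad 0\le a\le b\le m,\quad b\ge1,$$
in the unknowns $x_1,\dots,x_m$. At any triple their differential is surjective, because the functionals $\varphi(x_a\,\cdot)$, $0\le a\le m$, are independent.

We claim that the form of a triple on a smoothable algebra $A$ lies in $V_m$. Choose a finite free $\mathbb C[[\tau]]$–algebra with special fibre $A$ and reduced generic fibre. Lift $\varphi$ so that it still vanishes on $1$, and lift the $x_a$ by Hensel's lemma. The resulting triple is split over the algebraic closure of $\mathbb C((\tau))$, so its form satisfies the equations of $V_m$. Setting $\tau=0$ proves the claim.

The algebras (2.3) are smoothable by [C–N], Proposition 3.1, the case $\dim U\le1$ being clear. So the claim gives (1). Applied to $A_\mu$, it gives the "if" part of (2). Conversely, $A_\mu$ is smoothable for split $\mu$ by Lemma 2.2, hence also for $\mu$ in the closure of the split forms.

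By the first paragraph, $\mathcal T_{\mathbb C}$ has dimension
$$(m+1)n-\binom{m+2}2=\frac{(m+1)(3m+2)}2.$$
The substitutions $x_a\mapsto\lambda x_a+t_a$, $\varphi\mapsto\lambda^{-3}\varphi$ form a group of dimension $m+1$, which acts freely and preserves the form. Thus $\dim V_m\le3m(m+1)/2=\alpha-\kappa$. $\square$

**Corollary 2.5.** *If $m\le5$ or $m=7$, then $V_m=S_m(\mathbb C)$. The variety $V_6$ meets the open set of non-degenerate forms in a non-empty divisor. If $m\ge8$, then $V_m$ has codimension at least $12$.*

*Proof.* All complex local Gorenstein algebras with Hilbert function $(1,m,m,1)$ are smoothable for $m\le4$ ([C–N], Proposition 2.5 and Corollary 4.4), for $m=5$ ([Je1]) and for $m=7$ ([B–C–R]). For $m=6$, the algebra apolar to a non-degenerate cubic is smoothable exactly when the cubic lies on the Iliev–Ranestad divisor ([Je2], Theorem 1.1). Now apply Proposition 2.4. $\square$

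**Lemma 2.6.** *Let $f$ be an integral polynomial vanishing on $V_m$. For all sufficiently large $p$, it vanishes on every short form over $\mathbb F_p$.*

*Proof.* There are finitely many choices for the dimensions of the local factors. For each choice, (2.3) parametrizes the short triples by a scheme of finite type over $\mathbb Z$. The open subscheme where $f(\mu)\neq0$ has no complex points by Proposition 2.4(1). Its image in $\operatorname{Spec}\mathbb Z$ is therefore finite. $\square$

The next statement is a version of Puppe's obstruction (see [Pu1], and [Pu3], Theorem 1 and Remark 1). We include a proof valid for all primes.

**Proposition 2.7.** *Let $M\in\mathcal M$ have form $\mu$. If $G$ acts on $M$, trivially on $H^*(M)$, then $\mu\bmod p$ is short.*

*Proof.* We use Čech cohomology and write $H^*(BG)=\mathbb Z[t]/(pt)$, with $\deg t=2$. The Serre spectral sequence of the Borel construction is concentrated in even degrees. Hence $H_G^*(M)$ is free over $H^*(BG)$ on lifts $1,\xi_a,\eta_a,\omega$ of bases of $H^0,H^2,H^4,H^6$.

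Let $A$ be the degree zero part of $H^*_G(M)[t^{-1}]$. It is an $\mathbb F_p$–algebra with basis $1,\ \xi_a/t,\ \eta_a/t^2,\ \omega/t^3$. Put $x_a:=\xi_a/t$ and $\varphi:=t^3\int$, where $\int$ is integration along the fibre. The map $\int$ vanishes on $H_G^j(M)$ for $j<6$, and is evaluation on $[M]$ for $j=6$. So the Gram matrix of $\varphi(yz)$ is block anti-triangular, with the Poincaré pairings on the anti-diagonal. Thus $(A,\varphi,x)$ is a triple with form $\mu\bmod p$.

Let $F$ be the fixed set. For $j>6$ we have
$$H^j_G(M,F)\cong H^j_c((M\setminus F)/G)=0.$$
So $A$ is also the degree zero part of $H^*(F\times BG)[t^{-1}]$. The Leray spectral sequence of $F\times BG\to F$ gives a finite multiplicative filtration $A=J_0\supseteq J_1\supseteq\cdots$. The quotient $J_i/J_{i+1}$ is zero for odd $i$, and is a subquotient of $H^i(F;\mathbb F_p)$ for even $i$.

Since $F$ is a proper closed subset of a connected $6$–manifold, its cohomology vanishes in degrees at least $6$. Hence $J_1^3=J_2^3\subseteq J_6=0$. Finally, $A/J_1$ is a subring of $H^0(F;\mathbb F_p)$, so it is a product of copies of $\mathbb F_p$. $\square$

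## 3. The cases $b_2\ge8$

Let $\mathcal R_p$ be the image of $\mathcal R(m)$ in $S_m(\mathbb F_p)$. It is the whole space for odd $p$. For $p=2$ it is defined by $\mu_{aab}=\mu_{abb}$ and has dimension $\binom m3+\binom{m+1}2$.

Let $\varepsilon_p$ be the proportion of short forms in $\mathcal R_p$. We estimate it by counting Lagrangian subspaces, in the spirit of the use of self-dual codes in [Pu2]. Throughout this section $m\ge8$.

Call a form *good* if it is non-degenerate and its restriction to every hyperplane is non-zero. Degeneracy along a given line imposes at least $\binom m2$ independent linear conditions on $\mathcal R_p$. Vanishing on a given hyperplane imposes at least $\binom{m-1}3\ge\binom m2$. So the proportion of forms that are not good is at most
$$2p^{\,m-\binom m2}\le2p^{-20}.\tag{3.1}$$

Consider the pairs $(A,\varphi)$ of dimension $n$ that are products of factors (2.3) and of factors $\mathbb F_p$ with $\varphi(1)\ne0$. Let $\lambda(A,\varphi)$ be the number of Lagrangians $L\ni1$ whose form lies in $\mathcal R_p$.

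**Lemma 3.2.** *The number of good short forms in $\mathcal R_p$ is at most*
$$|GL_m(\mathbb F_p)|\sum_{(A,\varphi)}\frac{\lambda(A,\varphi)}{|\operatorname{Aut}(A,\varphi)|},$$
*the sum running over isomorphism classes.*

*Proof.* The form depends only on $(A,\varphi)$, on $L$ and on a basis of $L/\mathbb F_p$. It suffices to show that $\operatorname{Aut}(A,\varphi)$ acts freely on those choices of $L$ and basis whose form is good.

An automorphism fixing such a choice acts on $L$ by $y\mapsto y+\ell(y)$, where $\ell$ is linear and $\ell(1)=0$. Suppose that $\ell(w)=1$ for some $w\in L$. For $y,y',y''\in\ker\ell$ we get
$$\varphi(wyy'y'')=\varphi((w+1)yy'y'').$$
So the form vanishes on a hyperplane, a contradiction. Thus $\ell=0$, and the automorphism is the identity by Lemma 2.2. $\square$

Let $g_s$ be the number of invertible symmetric $s\times s$ matrices over $\mathbb F_p$, divided by $|GL_s(\mathbb F_p)|$. Equivalently, $g_s$ is the sum of $1/|\operatorname{Aut}(U,b)|$ over the isometry classes of dimension $s$. Put $g(z):=\sum_{s\ge0}g_sz^s$. Decomposition into local factors gives
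$$\sum_{(A,\varphi)}\frac1{|\operatorname{Aut}(A,\varphi)|}=[z^n]\exp\big((p-1)z+pz^2g(z)\big),\tag{3.3}$$
where $[z^n]$ denotes the coefficient of $z^n$.

**Proposition 3.4.** *For odd $p$, the proportion of good short forms in $\mathcal R_p$ is at most $16p^{2-\kappa}\le16p^{-10}$.*

*Proof.* Since $g_s\le1$, evaluation at $z=1/p$ bounds (3.3) by $e^{7/6}p^n<4p^n$. A Lagrangian containing $1$ gives a Lagrangian in the $2m$–dimensional quadratic space $1^\perp/\mathbb F_p$. Hence
$$\lambda(A,\varphi)\le\prod_{i=0}^{m-1}(p^i+1)\le4p^{\binom m2}.$$
Lemma 3.2 now gives at most $16p^{m^2+\binom m2+n}=16p^{\alpha-\kappa+2}$ forms. $\square$

The space $\mathcal R_2$ is much smaller than $S_m(\mathbb F_2)$, so for $p=2$ we must also use the spin condition in the count.

**Proposition 3.5.** *The proportion of good short forms in $\mathcal R_2$ is less than $0.16$ for $m=8$. For $m\ge9$ it is at most $1.8\cdot2^{m^2-\binom m3}\le0.225$.*

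*Proof.* Put
$$\Lambda(a):=\prod_{i=1}^a(2^i+1)\le\tfrac52\,2^{\binom{a+1}2}.$$
A non-degenerate symmetric bilinear space of dimension $2a$ over $\mathbb F_2$ has a *characteristic vector* $w$, defined by $\langle w,y\rangle=\langle y,y\rangle$. Every Lagrangian contains $w$. If $w=0$, the space is symplectic and has $\Lambda(a)$ Lagrangians. Otherwise, passing to $w^\perp/w$ shows that it has at most $\Lambda(a-1)$. It follows that at most $\Lambda(a-r)$ Lagrangians contain $r$ given independent vectors.

Suppose that $A$ has $h$ factors of type (2.3), and put $j:=m+1-h$. Define a self-adjoint linear operator $\Theta$ on $A$ by
$$\varphi(\Theta(y)z)=\varphi(y^2z+yz^2).$$
If $L$ is counted by $\lambda(A,\varphi)$, the right side vanishes on $L\times L$. Hence $\Theta L\subseteq L^\perp=L$.

The operator $\Theta$ preserves the factors of $A$ and vanishes on the factors $\mathbb F_2$. On a factor (2.3), let $w$ be the characteristic vector of $(U,b)$. Pairing with $1$, $U$ and $\sigma$ shows that
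$$\Theta1=1+w+c\sigma,\qquad\Theta u=b(w,u)\sigma,\qquad\Theta\sigma=\sigma.$$
So the kernel of $\Theta$ on this factor is $\{u+b(w,u)\sigma: u\in U\}$. The generalized $1$–eigenspace is spanned by $1+w$ and $\sigma$, and its characteristic vector is $(c+b(w,w))\sigma$.

Thus $A=A'\perp A''$, where $A'$ is the generalized $1$–eigenspace, of dimension $2h$, and $A''=\ker\Theta$ has dimension $2j$. Accordingly $L=L'\oplus L''$, with both summands Lagrangian. There are at most $\Lambda(j)$ choices of $L''$.

Let $h\ge1$. The subspace $L'$ contains the component of $1$ in $A'$, which is not in the span of the socle elements $\sigma$. It also contains the characteristic vector of $A'$. This vector is in that span, and it vanishes for exactly one of the $2^h$ choices of the scalars $c$. Summed over these choices, the number of possible $L'$ is therefore at most
$$\Lambda(h-1)+(2^h-1)\Lambda(h-2)\le3\Lambda(h-1),$$
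the second term being absent when $h=1$.

For $h=0$ there is a single pair $(A,\varphi)$. It has $n!$ automorphisms and $\lambda\le\Lambda(m)$. Counting factors as in (3.3), we bound the sum in Lemma 3.2 by
$$\frac{\Lambda(m)}{n!}+\sum_{h=1}^{m+1}\frac{3\Lambda(h-1)\Lambda(j)}{h!}\,[z^{2j}]\,e^zg(z)^h.$$

We have $g_0=g_1=1$, $g_2=2/3$, $g_3=1/6$, and $g_s\le4\cdot2^{-\binom s2}$ for all $s$. Hence $g_s\le(6/5)^s/s!$ for all $s$. Moreover $|GL_m(\mathbb F_2)|\le0.3\cdot2^{m^2}$, and
$$\binom h2+\binom{j+1}2=\binom{m+1}2-(h-1)j.$$
Dividing by $|\mathcal R_2|$, we find that the required proportion is at most
$$6\cdot2^{m^2-\binom m3}\sum_{h=0}^{m+1}\theta_h,\qquad\text{where}\quad\theta_0:=\frac1{n!},\quad\theta_h:=\frac{(1+6h/5)^{2j}}{2^{(h-1)j}\,h!\,(2j)!}\ \ (h\ge1).$$

For $m=8$, the numbers $10^6\theta_0,\dots,10^6\theta_9$ are at most
$$1,\ 1,\ 2,\ 8,\ 16,\ 19,\ 18,\ 16,\ 11,\ 3.$$
So the proportion is less than $6\cdot2^8\cdot10^{-4}<0.16$.

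Let $m\ge9$. Each of $\theta_0,\theta_1,\theta_{m+1}$ is less than $10^{-6}$. For $2\le h\le m$ we have $(h-1)j\ge8$, so $\theta_h\le2^{-8}e^{1+6h/5}/h!$. These terms add up to at most $2^{-8}\exp(1+e^{6/5})<0.295$. Hence $\sum\theta_h<0.3$, as required. $\square$

Adding (3.1) and the bounds of Propositions 3.4 and 3.5 over all primes, we obtain the following.

**Corollary 3.6.** *For $m\ge8$ we have $\sum_p\varepsilon_p<1/4$, and this sum tends to $0$ as $m\to\infty$.* $\square$

## 4. The cases $b_2\le7$

We now construct actions. The following converse to Proposition 2.7 holds for every $m\ge1$.

**Theorem 4.1.** *Let $M\in\mathcal M$ have form $\mu$, and let $p\ge149$ be prime. If $\mu\bmod p$ is non-degenerate and split, then $M$ has an orientation-preserving homeomorphism of order $p$ with exactly $2m+2$ fixed points.*

We first realize the invariants of $M$ on a smooth $G$–manifold, which may have $H_3\ne0$. Then we collapse its third homology into one fixed point. Building an action from a null-bordism of lens spaces goes back to Conner and Floyd [C–F]. For constructions of cyclic actions on simply connected $4$–manifolds, see [Ed].

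The first lemma provides the tangent representations at the fixed points.

**Lemma 4.2.** *Let $p\ge149$, $u\in\mathbb F_p^*$ and $\pi\in\mathbb F_p$. There exist $r_1,r_2,r_3\in\mathbb F_p^*$ with $r_1r_2r_3=u$ and $r_1^2+r_2^2+r_3^2=\pi$.*

*Proof.* Put $f_\pm(r):=r(\pi r-r^3\pm2u)$. The two equations amount to
$$(r_1\pm r_2)^2=f_\pm(r_3)/r_3^2.$$
So we need $r\ne0$ for which both $f_+(r)$ and $f_-(r)$ are squares, possibly zero.

The two cubic factors are coprime and do not vanish at $0$. Hence none of $f_+$, $f_-$, $f_+f_-$ is a constant times a square. They have at most $4$, $4$ and $7$ distinct roots respectively. Let $\chi$ be the quadratic character. For such a polynomial $f$ with $d$ distinct roots, Weil's bound is $|\sum_r\chi(f(r))|\le(d-1)\sqrt p$ (see [L–N], Theorem 5.41). Thus
$$\sum_{r\in\mathbb F_p}\big(1+\chi(f_+(r))\big)\big(1+\chi(f_-(r))\big)\ge p-12\sqrt p>1.$$
The term with $r=0$ equals $1$, so some other term is positive. $\square$

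Assume the hypotheses of Theorem 4.1, and let $(\mu,P)$ be the invariants of $M$. Fix a triple $(\mathbb F_p^n,\varphi,x)$ with form $\mu\bmod p$. Write $\varphi(y)=\sum c_iy_i$ and $x_a=(v_{ia})_{i}$.

Since $1,x_1,\dots,x_m$ are independent, there is $\pi=(\pi_i)\in\mathbb F_p^n$ with
$$\varphi(\pi)=0,\qquad\varphi(\pi x_a)=P(e_a)\bmod p\quad(1\le a\le m).\tag{4.3}$$
By Lemma 4.2, choose for each $i$ a representation of $G$ on $\mathbb C^3$ whose weights have product $c_i^{-1}$ and sum of squares $\pi_i$. Let $D_i$ be its unit disc. The lens space $Q_i:=\partial D_i/G$ has a unique spin structure.

Put $K:=BG\times(\mathbb{CP}^\infty)^m$. Map $Q_i$ to $K$ by classifying its universal cover and the line bundles associated with the characters $v_{i1},\dots,v_{im}$ of $G$.

**Lemma 4.4.** *The class $\gamma:=\sum_i[Q_i\to K]$ vanishes in $\Omega_5^{\rm Spin}(K)$.*

*Proof.* Each map $Q_i\to K$ factors through $BG$, and $\Omega_5^{\rm Spin}(BG)$ is a finite $p$–group. So we may localize at $p$. In degrees at most $5$, the localized spin bordism groups of a point are $\mathbb Z_{(p)}$ in degrees $0$ and $4$, and zero otherwise. The Atiyah–Hirzebruch spectral sequence gives an exact sequence
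$$H_1(K;\Omega_4^{\rm Spin})\longrightarrow\Omega_5^{\rm Spin}(K)_{(p)}\longrightarrow H_5(K).$$

Let $s\in H^1(BG;\mathbb F_p)$ have Bockstein $t$, the Chern class of the basic character. Let $y_a$ be the generators of $H^2((\mathbb{CP}^\infty)^m)$. The group on the left is $\mathbb Z/p$. Its image is generated by $S^1\times K3$, on which $sp_1$ evaluates to $\pm48\ne0$. The group on the right is killed by $p$, so it is detected by the classes $st^2$, $sty_a$ and $sy_ay_b$. It therefore suffices to evaluate these classes and $sp_1$ on $\gamma$.

Raising the coordinates to the powers given by the weights defines an equivariant map from the sphere with weights $(1,1,1)$ to $\partial D_i$. Its degree is $c_i^{-1}$ modulo $p$. Hence $\langle st^2,[Q_i]\rangle=\pm c_i$, with a sign independent of $i$. Also $p_1(Q_i)=\pi_it^2$, and $y_a$ pulls back to $v_{ia}t$.

Up to sign, the characteristic numbers of $\gamma$ are thus $\varphi(1)$, $\varphi(x_a)$, $\varphi(x_ax_b)$ and $\varphi(\pi)$. All of them vanish. $\square$

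Let $Y\to K$ be a spin null-bordism of $-\bigsqcup Q_i$, and let $\widetilde Y$ be the induced $G$–cover. Then
$$X:=\widetilde Y\cup\bigsqcup_iD_i$$
is a closed spin manifold with a smooth $G$–action, whose fixed points are the centres of the $D_i$. It carries $m$ equivariant line bundles, with weights $v_{ia}$ at the fixed points. Denote their equivariant Chern classes by $\xi_a$ and their ordinary Chern classes by $z_a$. Let $(\mu_X,P_X)$ be given by the numbers $\langle z_az_bz_c,[X]\rangle$ and $\langle p_1(X)z_a,[X]\rangle$.

**Proposition 4.5.** *We can choose $Y$ so that:*

1. *$(\mu_X,P_X)=(\mu,P)$;*
2. *$\widetilde Y$ and $X$ are simply connected, and $z_1,\dots,z_m$ is a basis of $H^2(X)$;*
3. *$H_3(X)$ is a free $\mathbb ZG$–module.*

*Proof.* The equivariant Euler class at the $i$–th fixed point is $c_i^{-1}t^3$. The localization formula therefore reads
$$\int\eta=t^{-3}\sum_ic_i\,\eta|_i\quad\text{in }\mathbb F_p[t^{\pm1}].$$
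Apply it to $\xi_a\xi_b\xi_c$, and to the product of $\xi_a$ with the equivariant Pontryagin class. By (4.3), we obtain $(\mu_X,P_X)\equiv(\mu,P)\pmod p$.

For every $z\in H^2(X)$, the number $\langle4z^3-p_1z,[X]\rangle/24$ is the index of a twisted Dirac operator, hence an integer. This gives the second congruence in (1.1) for $(\mu_X,P_X)$, and the first follows by expanding at $z+z'$.

Since $p$ is prime to $24$, the pair $\frac1p(\mu-\mu_X,P-P_X)$ also satisfies (1.1). It is realized by some $N\in\mathcal M$. Replace $Y$ by $Y\sqcup N$, where $N\to K$ is trivial on the first factor and classifies the basis of $H^2(N)$ on the second. This adds $p$ copies of $N$ to $X$, and proves (1).

By surgery below the middle dimension in the interior of $Y$, we make $Y\to K\times B\mathrm{Spin}$ a $3$–connected map ([Wa2], Theorem 1.2). This changes $X$ by a bordism over $(\mathbb{CP}^\infty)^m$, so it preserves (1). Now $\pi_1(Y)\cong G$ and $\pi_2(Y)\cong\pi_2(K)=\mathbb Z^m$, which gives (2). By duality $H^*(X)$ is torsion-free, and $G$ acts trivially on it outside degree $3$.

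Next we show that $H_3(X)\cong H^3(X)$ is projective. After inverting $t$, the Serre spectral sequence becomes
$$\widehat H^i(G;H^j(X))\Longrightarrow H_G^*(X)[t^{-1}]\cong\mathbb F_p^n[t^{\pm1}],$$
where $\widehat H$ is Tate cohomology. The last isomorphism is restriction to the fixed points, and it sends $\xi_a/t$ to $x_a$.

The rows with $j$ even form the algebra $A_{\mu\bmod p}[t^{\pm1}]$. By non-degeneracy it is generated by $t^{\pm1}$ and the $z_a$, which are permanent cycles. So no non-zero differential leaves an even row.

A differential leaving row $3$ would land in row $2$ or row $0$. These two rows have total rank $m+1$ over $\mathbb F_p[t^{\pm1}]$. The corresponding step of the filtration of the abutment contains the $m+1$ independent classes $1,\xi_1,\dots,\xi_m$. Hence nothing in these rows is killed, and the sequence collapses.

The even rows already have total rank $n$, so $\widehat H^*(G;H^3(X))=0$. A $\mathbb Z$–free module over a group of prime order with vanishing Tate cohomology is projective ([Br], VI.8).

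Let $\zeta$ be a primitive $p$–th root of unity and put $R:=\mathbb Z[\zeta,1/p]$. This ring is flat over $\mathbb ZG$, and tensoring with it kills trivial modules. The cellular chain complex of $\widetilde Y$ is finite and free over $\mathbb ZG$. Its homology modules have trivial action, except for $H_3(\widetilde Y)=H_3(X)$. Taking Euler characteristics shows that $H_3(X)\otimes_{\mathbb ZG}R$ has class zero in $\widetilde K_0(R)$.

By Rim's theorem [Ri], the map $\widetilde K_0(\mathbb ZG)\to\widetilde K_0(\mathbb Z[\zeta])$ is an isomorphism. So is $\widetilde K_0(\mathbb Z[\zeta])\to\widetilde K_0(R)$, because the only prime over $p$ is the principal ideal $(1-\zeta)$. Thus $H_3(X)$ is stably free.

Each connected sum of $Y$ with $S^3\times S^3$ adds $(\mathbb ZG)^2$ to $H_3(X)$ and preserves (1) and (2). Finitely many such sums give (3). $\square$

*Proof of Theorem 4.1.* Choose $Y$ as in Proposition 4.5, and choose a $\mathbb ZG$–basis of
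$$H_3(X)\cong H_3(\widetilde Y)\cong H_3(\widetilde Y,\partial D_1).$$
Since $\widetilde Y$ is simply connected, its Hurewicz map is onto in degree $3$. So the basis is represented by lifts of maps $(D^3,S^2)\to(Y,Q_1)$.

In general position these discs have disjoint embedded boundaries and finitely many transverse double points. Join a double point to the boundary by an arc in each of its two sheets. Since $\pi_1(Q_1)\cong\pi_1(Y)$, the two arcs and a suitable arc in $Q_1$ bound a triangle. The double point can be pushed off the boundary across this triangle, as in the proof of the $\pi$–$\pi$ theorem ([Wa2], Chapter 4). Hence we may assume that the discs are disjoint and properly embedded.

Let $W\subset X$ be the union of $D_1$ with the inverse images of disjoint tubular neighbourhoods of these discs, with corners rounded equivariantly. It is a $G$–invariant ball with $3$–handles attached, and $H_3(W)\to H_3(X)$ is an isomorphism. In particular the intersection form of $W$ is unimodular, so $\partial W$ is a homology sphere. It is also simply connected, being obtained from $S^5$ by surgeries on $2$–spheres. Thus $\partial W$ is a homotopy $5$–sphere, and hence is diffeomorphic to $S^5$.

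It follows that the quotient $X/W$, in which $W$ is collapsed to a point, is homeomorphic to the smooth manifold
$$M':=(X\setminus\operatorname{int}W)\cup D^6.$$
By van Kampen's theorem $M'$ is simply connected. The exact sequence of $(X,W)$ shows that $H^3(M')=0$, and that the collapse induces an isomorphism on cohomology in all other degrees. The classes $w_2$ and $p_1$ are detected on $X\setminus\operatorname{int}W$.

Therefore $M'\in\mathcal M$ has invariants $(\mu,P)$, and $M'\cong M$ by [Wa1]. The action of $G$ on $X/W$ preserves the orientation and has exactly $n$ fixed points. $\square$

*Proof of the Main Theorem.* (1) Let $m\le7$. By Corollary 2.5, the non-degenerate split complex forms make up a constructible set of dimension at least $\alpha-1$. Hence, over some number field $E$, there is a geometrically irreducible locally closed subvariety $Z\subseteq\mathcal T_E$ of dimension $\alpha-1$ that maps with finite fibres to the non-degenerate forms.

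These properties persist modulo all but finitely many primes of $E$, with a uniform bound $d$ on the size of the fibres. Let $p$ be a sufficiently large prime that splits completely in $E$. By the Lang–Weil estimate [L–W], the reduction of $Z$ has at least $p^{\alpha-1}/2$ points over $\mathbb F_p$. So the proportion of non-degenerate split forms in $S_m(\mathbb F_p)$ is at least $1/(2dp)$.

Take any finite set of such primes. By the Chinese remainder theorem, the forms in $\mathcal R(m)$ that satisfy the hypothesis of Theorem 4.1 at none of them have density at most
$$\prod_p\Big(1-\frac1{2dp}\Big).$$
The sum of $1/p$ over the completely split primes diverges, so this product can be made arbitrarily small. Thus the forms satisfying the hypothesis at some prime have density $1$. Theorem 4.1 applies to every manifold with such a form.

(2) Let $m\ge8$. A general cubic hypersurface of dimension at least $2$ has no non-trivial projective automorphism ([M–M]), and $-1$ does not preserve a non-zero cubic form. So, outside a hypersurface, the forms in $\mathcal R(m)$ have trivial stabilizer in $GL_m(\mathbb Z)$. The excluded forms have density zero.

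Suppose that $M$ is symmetric and that its form $\mu$ has trivial stabilizer. Then $M$ has an orientation-preserving homeomorphism of some prime order $p$. It acts trivially on $H^2(M)$, hence on $H^*(M)$ by duality. By Proposition 2.7, $\mu\bmod p$ is short.

The forms that are short modulo some $p\le B$ have density at most $\sum_p\varepsilon_p$. To treat the remaining primes, choose coprime integral polynomials $f_1,f_2$ vanishing on $V_m$. This is possible because $V_m$ has codimension at least $2$. By Lemma 2.6, if $B$ is large and $\mu$ is short modulo some $p>B$, then $p$ divides both $f_1(\mu)$ and $f_2(\mu)$.

Ekedahl's sieve states that the upper density of the integral points at which two coprime polynomials have a common prime divisor greater than $B$ tends to $0$ as $B\to\infty$ (see [Ek], and [Po], Lemma 5.1). The same holds in the finite index sublattice $\mathcal R(m)$. Hence the forms of the symmetric manifolds have upper density at most $\sum_p\varepsilon_p$, and Corollary 3.6 completes the proof. $\square$

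## 5. Actions of infinitely many prime orders

The case $m=6$ differs from the other cases with $m\le7$ when one asks how many primes occur.

**Theorem 5.1.** *For each $m\ge1$ there is a non-zero integral polynomial $f$ on $S_m$ with the following property. Let $M\in\mathcal M$ have form $\mu$, with $f(\mu)\ne0$.*

1. *If $m\le5$ or $m=7$, then $\mathbb Z/p$ acts on $M$ for all $p$ in a set of primes of positive density.*
2. *If $m=6$ or $m\ge8$, then $\mathbb Z/p$ acts on $M$ for only finitely many primes $p$.*

*Proof.* (1) By Corollary 2.5, the map from $\mathcal T_{\mathbb Q}$ to the space of forms is dominant. Choose $f$ so that every form with $f(\mu)\ne0$ is non-degenerate and lies in its image. Then $\mu$ is the form of a point of $\mathcal T$ over some number field $E$.

For all but finitely many primes $p$ that split completely in $E$, this point reduces to a point of $\mathcal T(\mathbb F_p)$, and $\mu\bmod p$ is non-degenerate. These primes have positive density by Chebotarev's theorem, and Theorem 4.1 applies to those with $p\ge149$.

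(2) By Corollary 2.5 we can choose $f\ne0$ vanishing on $V_m$. If $p>m+1$, then $GL_m(\mathbb Z)$ has no element of order $p$, so every $\mathbb Z/p$–action on $M$ is trivial on cohomology. If moreover $p$ is large, Proposition 2.7 and Lemma 2.6 show that such an action forces $p$ to divide the non-zero integer $f(\mu)$. $\square$

**Remark 5.2.** Theorem 3(b) of [Pu3] states that, for all $m\ge6$, the forms allowing continuous actions of infinitely many prime orders have density zero. Part (2) above recovers this for $m=6$ and $m\ge8$. By part (1), for $m=7$ the density is $1$.

The actions of Theorem 4.1 are smooth away from one fixed point. Near that point the action is the cone on a free action on $S^5$, which need not be linear. So part (2) of the Main Theorem holds for diffeomorphisms as well, while our proof of part (1) gives only homeomorphisms.

**Question 5.3.** What is the least $m$ for which a positive proportion of the manifolds in $\mathcal M$ with $b_2=m$ have no orientation-preserving periodic diffeomorphism?

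## References

[B–C–R] C. Bertone, F. Cioffi, M. Roggero, *Smoothable Gorenstein points via marked schemes and double-generic initial ideals*, Exp. Math. 31 (2022); arXiv:1712.06392.

[B–H] W. Browder, W. C. Hsiang, *Some problems on homotopy theory, manifolds and transformation groups*, Proc. Sympos. Pure Math. 32 (1978), 251–267.

[Br] K. S. Brown, *Cohomology of groups*, Springer, 1982.

[C–N] G. Casnati, R. Notari, *Irreducibility of the Gorenstein locus of the punctual Hilbert scheme of degree 10*, arXiv preprint, March 2010.

[C–F] P. E. Conner, E. E. Floyd, *Differentiable periodic maps*, Springer, 1964.

[Ed] A. Edmonds, *Construction of group actions on four-manifolds*, Trans. Amer. Math. Soc. 299 (1987), 155–170.

[Ek] T. Ekedahl, *An infinite version of the Chinese remainder theorem*, Comment. Math. Univ. St. Paul. 40 (1991), 53–59.

[Je1] J. Jelisiejew, *Local finite-dimensional Gorenstein $k$-algebras having Hilbert function $(1,5,5,1)$ are smoothable*, J. Algebra Appl. 13 (2014).

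[Je2] J. Jelisiejew, *VSPs of cubic fourfolds and the Gorenstein locus of the Hilbert scheme of 14 points on $\mathbb A^6$*, Linear Algebra Appl. 557 (2018); arXiv:1611.04345.

[L–W] S. Lang, A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954), 819–827.

[L–N] R. Lidl, H. Niederreiter, *Finite fields*, 2nd ed., Cambridge Univ. Press, 1997.

[M–M] H. Matsumura, P. Monsky, *On the automorphisms of hypersurfaces*, J. Math. Kyoto Univ. 3 (1964), 347–361.

[Ol] M. Olbermann, *Conjugations on 6-manifolds with free integral cohomology*, arXiv:1001.0911.

[Po] B. Poonen, *Squarefree values of multivariable polynomials*, Duke Math. J. 118 (2003), 353–373.

[Pu1] V. Puppe, *Simply connected 6-dimensional manifolds with little symmetry and algebras with small tangent space*, Prospects in Topology, Ann. of Math. Stud. 138 (1995), 283–302.

[Pu2] V. Puppe, *Group actions and codes*, Canad. J. Math. 53 (2001), 212–224.

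[Pu3] V. Puppe, *Do manifolds have little symmetry?*, J. Fixed Point Theory Appl. 2 (2007); arXiv:math/0606714.

[Ri] D. S. Rim, *Modules over finite groups*, Ann. of Math. 69 (1959), 700–712.

[Wa1] C. T. C. Wall, *Classification problems in differential topology. V. On certain 6-manifolds*, Invent. Math. 1 (1966), 355–374.

[Wa2] C. T. C. Wall, *Surgery on compact manifolds*, 2nd ed., Amer. Math. Soc., 1999.
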